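\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cut}[1]{\left\|#1\right\|_{\square}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Growth rates of weak regular partitions of\\ finitely forcible graph limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphon is finitely forcible if finitely many graph densities determine it. It is known that such a graphon can require almost $2^{\Omega(\eps^{-2})}$ parts in its weak $\eps$-regular partitions along a sequence of values of $\eps$. We determine the optimal bounds valid for all small $\eps$. For a non-increasing function $h$, some finitely forcible graphon requires $2^{h(\eps)}$ parts for all small $\eps$ if and only if $\int_0^1\eps h(\eps)\dd\eps<\infty$. Moreover, every unbounded rate satisfying this condition, however slow or irregular, is attained by a finitely forcible graphon, up to a constant factor in the number of parts and an arbitrarily small relative change of $\eps$.
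\end{abstract}

\section{Introduction}
\label{sec-intro}

The theory of graph limits represents a convergent sequence of dense graphs by an analytic object, a \emph{graphon}~\cite{LS06,Lbook}. Some graphons are determined by the densities of finitely many graphs. These are called \emph{finitely forcible}, and they are exactly the graphons that arise as unique minimizers of finite linear combinations of graph densities. The theory of quasirandom graphs~\cite{CGW} shows that constant graphons are finitely forcible, and Lov\'asz and S\'os~\cite{LSos} extended this to step graphons. Further examples were found by Lov\'asz and Szegedy~\cite{LS11} and, recently, by Zhang~\cite{Zhang}. Lov\'asz and Szegedy conjectured that the space of typical vertices of a finitely forcible graphon is always compact and finite dimensional; counterexamples were given in~\cite{GKV,GKK}.

Weak regularity gives a quantitative measure of the complexity of a graphon. Let $K_W(\eps)$ be the least number of parts in a weak $\eps$-regular partition of a graphon $W$ (see Section~\ref{sec-weak}). Frieze and Kannan~\cite{FK} proved that $K_W(\eps)\le 2^{O(\eps^{-2})}$, and Conlon and Fox~\cite{CF} proved that this is tight if $W$ may depend on $\eps$. Cooper, Kaiser, Kr\'al' and Noel~\cite{CKKN} constructed a single finitely forcible graphon $W$ and a sequence $\eps_i\to0$ with
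$$K_W(\eps_i)\ge 2^{\Omega\left(\eps_i^{-2}/2^{5\log^*\eps_i^{-2}}\right)}.$$
They also recorded an observation of Fox that $K_W(\eps)=2^{o(\eps^{-2})}$ for every fixed $W$.

Cooper, Kr\'al' and Martins~\cite{CKM} then showed that every graphon is a subgraphon of a finitely forcible graphon, and Kr\'al', L.~M.~Lov\'asz, Noel and Sosnovec~\cite{KLNS} showed that the subgraphon can span any proportion of the vertices smaller than one. A corollary in~\cite{CKM} replaces $2^{5\log^*\eps_i^{-2}}$ with $f(\eps_i^{-1})$ for any non-decreasing $f$ tending to infinity. This settles what can happen along a suitably chosen sequence. It does not say how large $K_W(\eps)$ can be for all $\eps$ at once, or which functions occur as $K_W$. Our main result answers both questions. All logarithms are binary.

\begin{theorem}
\label{thm-main}
Let $K:(0,1]\to[1,\infty)$ be a non-increasing unbounded function such that
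\begin{equation}
\int_0^1\eps\log K(\eps)\dd\eps<\infty.
\label{eq-test}
\end{equation}
There exists a finitely forcible graphon $W$ such that, for every $\delta\in(0,1)$ and all sufficiently small $\eps>0$,
$$K_W(\eps)\le K(\eps)\qquad\mbox{and}\qquad K_W\big((1-\delta)\eps\big)\ge\frac{\delta^2}{20}\,K(\eps).$$
\end{theorem}

The argument behind the observation of Fox shows that (\ref{eq-test}) is necessary, even for graphons that are not finitely forcible.

\begin{proposition}
\label{prop-integral}
Every graphon $W$ satisfies $\int_0^1\eps\log K_W(\eps)\dd\eps\le 1/4$.
\end{proposition}

Together with Theorem~\ref{thm-main} for $K(\eps)=80\cdot2^{h(\eps/2)}/\eps$ and $\delta=1/2$, this describes the possible lower bounds exactly.

\begin{corollary}
\label{cor-test}
Let $h:(0,1]\to[0,\infty)$ be non-increasing. A finitely forcible graphon $W$ with $K_W(\eps)\ge2^{h(\eps)}$ for all sufficiently small $\eps$ exists if and only if $\int_0^1\eps h(\eps)\dd\eps<\infty$.
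\end{corollary}

For example, a finitely forcible graphon can satisfy
$$\log K_W(\eps)\ge\frac{\eps^{-2}}{\log\eps^{-1}\,(\log\log\eps^{-1})^{s}}$$
for all small $\eps$ if and only if $s>1$. The bounds of~\cite{CKKN,CKM} are special cases: choose $\eps_i\to 0$ with $\sum_i1/f(\eps_i^{-1})<\infty$ and let $h(\eps)=\sum_{\eps_i\ge\eps}\eps_i^{-2}/f(\eps_i^{-1})$.

Since Theorem~\ref{thm-main} is two-sided, it also gives asymptotics. If $\log K$ is regularly varying, as in the example above or when $\log K(\eps)=\eps^{-s}$ with $0<s<2$, then $\log K_W=(1+o(1))\log K$. If $K(\eps/2)=O(K(\eps))$, then $K_W=\Theta(K)$. This covers every positive power of $\eps^{-1}$, and also rates as slow as $\log^*\eps^{-1}$.

The proof of Theorem~\ref{thm-main} has two steps. In Section~\ref{sec-weak}, we construct a graphon with the prescribed growth rate. The graphons in~\cite{CKKN,CKM} contain a scaled copy of the example of Conlon and Fox for each $\eps_i$. We instead superimpose all the scales on the same vertices, using a Riesz product. In Sections~\ref{sec-def}--\ref{sec-forcing}, we extend this graphon to a finitely forcible one. The upper bound in Theorem~\ref{thm-main} requires an extension that adds almost no complexity, and so we cannot just invoke~\cite{CKM,KLNS}. Our construction gives a short proof of the following strengthening of their theorems.

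\begin{theorem}
\label{thm-universal}
Let $U$ be a graphon, let $\alpha\in(0,1)$, and let $g:(0,1]\to[1,\infty)$ be non-increasing and unbounded. There exists a finitely forcible graphon $W$ such that $W(\alpha x,\alpha y)=U(x,y)$ for all $x,y\in[0,1)$ and $K_W(\eps)\le g(\eps)K_U(\eps/11)$ for all sufficiently small $\eps$.
\end{theorem}

We call the extension the \emph{tape graphon}, because it reads a description of $U$ from the binary digits of a real number, one digit at a time.

\section{Graph limits}
\label{sec-limits}

This section fixes our notation; the standard facts that we use can be found in~\cite{Lbook}. A \emph{graphon} is a symmetric Borel function $W:[0,1)^2\to[0,1]$. The elements of $[0,1)$ are its \emph{vertices}, and the \emph{degree} of a vertex $x$ is $\deg_W(x)=\int W(x,y)\dd y$. We write $|S|$ for the measure of a set $S$, and $\avg_{x\in S}$ for the average over $S$. The \emph{density} of a simple graph $H$ in $W$ is
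$$t(H,W)=\int_{[0,1)^{V(H)}}\prod_{ij\in E(H)}W(x_i,x_j)\dd x.$$
Two graphons are \emph{weakly isomorphic} if every graph has the same density in both. This holds for $W$ and $W'$ whenever $W'(x,y)=W(\varphi(x),\varphi(y))$ almost everywhere for a measure preserving map $\varphi$. A graphon $W$ is \emph{finitely forcible} if there are graphs $H_1,\ldots,H_k$ such that every graphon $W'$ with $t(H_i,W')=t(H_i,W)$ for all $i$ is weakly isomorphic to $W$. By inclusion--exclusion, induced densities lead to the same notion.

A bounded symmetric measurable function $T$ on $[0,1)^2$ also acts as a compact self-adjoint operator on $L^2$, by $(Tf)(x)=\int T(x,y)f(y)\dd y$. In this notation, $t(C_4,W)=\tr W^4$.

The \emph{cut norm} of a bounded measurable function $T:[0,1)^2\to\RR$ is
$$\cut{T}=\sup_{S,S'\subseteq[0,1)}\left|\int_{S\times S'}T(x,y)\dd x\dd y\right|,$$
and the supremum is attained. The quantity $\left|\int f(x)T(x,y)g(y)\dd x\dd y\right|$ is at most $\cut T$ if $f$ and $g$ take values in $[0,1]$, and hence at most $4\cut T$ if they take values in $[-1,1]$.

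\section{Weak regular partitions}
\label{sec-weak}

All partitions of $[0,1)$ in this section are finite and measurable, and null parts are ignored. We write $\DD_n$ for the partition into $2^n$ intervals of equal length. For a partition $\PP$, let $f_\PP$ be the function obtained by averaging $f:[0,1)\to\RR$ over each part, and let $W_\PP$ be obtained by averaging $W$ over each product of two parts. The partition $\PP$ is \emph{weak $\eps$-regular} for $W$, or just \emph{$\eps$-regular}, if $\cut{W-W_\PP}\le\eps$.

A \emph{step function} on $\PP$ is a function that is constant on each product of two parts. Averaging in one or both variables does not increase the cut norm. Since $W-W_\PP=(W-V)-(W-V)_\PP$ for every step function $V$ on $\PP$, we have
\begin{equation}
\cut{W-W_\PP}\le2\cut{W-V}.
\label{eq-step}
\end{equation}

We begin with the necessity of (\ref{eq-test}).

\begin{proof}[Proof of Proposition~\ref{prop-integral}]
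Let $\PP_0$ be the trivial partition. Given $\PP_n$, put $\sigma_n=\cut{W-W_{\PP_n}}$, and let $\PP_{n+1}$ be the refinement of $\PP_n$ by two sets $S$ and $S'$ attaining this norm. Then $\PP_n$ has at most $4^n$ parts and
$$\sigma_n=\left|\int_{S\times S'}\big(W_{\PP_{n+1}}-W_{\PP_n}\big)\right|\le\|W_{\PP_{n+1}}-W_{\PP_n}\|_2.$$
The differences on the right are pairwise orthogonal, so $\sum_n\sigma_n^2\le\|W-W_{\PP_0}\|_2^2\le1/4$. The first index $n$ with $\sigma_n\le\eps$ is at most $\#\{n:\sigma_n>\eps\}$. Therefore
$$\int_0^1\eps\log K_W(\eps)\dd\eps\le\int_0^12\eps\cdot\#\{n:\sigma_n>\eps\}\dd\eps=\sum_n\sigma_n^2\le\frac14.$$
\end{proof}

The next lemma supplies one scale of our construction. For a function $f:\FF_2^n\to\RR$ and a character $\chi:\FF_2^n\to\{\pm1\}$, let $\widehat f(\chi)=2^{-n}\sum_zf(z)\chi(z)$. We use the device of Salem and Zygmund~\cite{SZ}, who prescribed Fourier coefficients of a bounded function by taking the imaginary part of a complex Riesz product. Property (c) is the familiar small bias of random characters, cf.~\cite{AR}.

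\begin{lemma}
\label{lm-scale}
For every $\eta>0$, there exists $N$ such that the following holds for all integers $n\ge N$ and $Nn\le d\le n^3$. If $R:\FF_2^n\to[-\sqrt2,\sqrt2]$ has mean one, then there exist a function $G:\FF_2^n\to[-2\sqrt d,2\sqrt d]$ and characters $\chi_1,\ldots,\chi_d$ such that
\begin{itemize}
\item[(a)] $|\widehat{RG}(\chi)|\le1+\eta$ for every character $\chi$,
\item[(b)] $\widehat{RG}(\chi_s)\ge1-\eta$ for $s=1,\ldots,d$, and
\item[(c)] $\left|\frac1d\sum_s\chi_s(z)\right|\le\eta$ for every $z\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in\{\pm1\}^d$, let
$$\Psi(y)=\sqrt d\,\im\prod_{s=1}^d\left(1+\frac{\ii y_s}{\sqrt d}\right).$$
Then $|\Psi|\le\sqrt d\,(1+1/d)^{d/2}\le2\sqrt d$. In the multilinear expansion of $\Psi$, each $y_s$ has coefficient one, and every coefficient has absolute value at most one. Choose $\chi_1,\ldots,\chi_d$ independently and uniformly at random, and put $Y(z)=(\chi_1(z),\ldots,\chi_d(z))$ and $G(z)=\Psi(Y(z))$. The map $Y$ is a homomorphism, and its values at linearly independent points are independent and uniform in $\{\pm1\}^d$.

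Let $p=2\lceil\sqrt n\rceil$. For every real function $f$ on $\FF_2^n$, the sum $\sum_\chi\widehat f(\chi)^p$ is the average of $f(z_1)\cdots f(z_p)$ over the tuples with $z_1+\cdots+z_p=0$. Consider such a tuple in which $z_1,\ldots,z_{p-1}$ are linearly independent. The same identity on $\{\pm1\}^d$ shows that the expectation of $G(z_1)\cdots G(z_p)$ is the sum $\sigma$ of the $p$-th powers of the coefficients of $\Psi$. By Parseval's identity, $0\le\sigma\le4d$. The remaining tuples form a proportion at most $2^{p-1-n}$, and for them the expectation differs from $\sigma$ by at most $2(2\sqrt d)^p$. Moreover, $\sum_\chi\widehat R(\chi)^p\le2$, because the trivial character has coefficient one and $\sum_\chi\widehat R(\chi)^2\le2$. Hence, for large $n$,
$$\mathbb E\sum_\chi\widehat{RG}(\chi)^p\le 2\sigma+2^{p-1-n}\cdot2^{p/2}\cdot2(2\sqrt d)^p\le 8d+2^{-n+O(\sqrt n\log n)}\le9d.$$
With probability at least $1/2$, all coefficients of $RG$ thus have absolute value at most $(18d)^{1/p}$. This bound tends to one as $n\to\infty$, which gives (a).

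Next, $\widehat{RG}(\chi_s)$ is the average of the $2^n$ random variables $R(z)\Psi(Y(z))\chi_s(z)$. They are pairwise independent and bounded by $\sqrt{8d}$ in absolute value, and the expectation is $R(z)$ if $z\ne0$. So $\widehat{RG}(\chi_s)$ has expectation $1+O(2^{-n}\sqrt d)$ and variance at most $8d2^{-n}$. By Chebyshev's inequality, (b) fails with probability $O(\eta^{-2}d^22^{-n})$. Finally, by Hoeffding's inequality, (c) fails with probability at most $2^{n+1}\exp(-\eta^2d/2)$. If $N$ is large, the last two probabilities sum to less than $1/2$.
\end{proof}

We now combine the scales. The lower bound below is obtained by testing against a function with mean zero on every part, in the spirit of~\cite{CF,CKKN}.

\begin{theorem}
\label{thm-cayley}
Let $\nu:(0,1]\to\{0,1,2,\ldots\}$ be non-increasing and unbounded, and suppose that $\int_0^1\eps\nu(\eps)\dd\eps<\infty$. There exists a graphon $U$ with all degrees equal to $1/2$ such that
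\begin{itemize}
\item[(i)] the partition $\DD_{\nu(\eps)}$ is $\eps$-regular for every $\eps\in(0,1]$, and
\item[(ii)] for every $\delta\in(0,1)$ and all sufficiently small $\eps$, every step function $V$ on a partition with at most $\delta^22^{\nu(\eps)}/4$ parts satisfies $\cut{U-V}>(1-\delta)\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
We first choose the scales. By monotonicity, $\sum_{i\ge1}4^{-i}\nu(2^{-i})<\infty$. So there are positive integers $L_i\to\infty$ with $\sum_iL_i^24^{-i}\nu(2^{-i})<\infty$. List the numbers $2^{-i+s/L_i}$, for integers $i\ge1$ and $0\le s<L_i$, as $\eps_1>\eps_2>\cdots$. Put $n_j=\nu(\eps_j)$ and $d_j=n_j\min\{L_i,n_j\}$, where $i$ is the index that produced $\eps_j$. Then
$$\frac{\eps_{j+1}}{\eps_j}\to1,\qquad n_j\to\infty,\qquad\frac{d_j}{n_j}\to\infty,\qquad d_j\le n_j^2\qquad\mbox{and}\qquad\sum_j\eps_j^2d_j<\infty.$$
After discarding finitely many initial terms, we may assume that $\prod_j(1+2^{10}\eps_j^2d_j)\le2$, and that there are reals $\eta_j\in(0,1)$ tending to zero such that Lemma~\ref{lm-scale} applies with $\eta=\eta_j$, $n=n_j-1$ and $d=d_j$ for every $j\ge1$. Put $n_0=0$ and $\lambda_j=16\eps_j/(1+\eta_j)$. Call $j$ \emph{active} if $n_j>n_{j-1}$.

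We identify functions on $\FF_2^n$ with functions of the first $n$ binary digits of $x\in[0,1)$. Let $\rho_k(x)$ be $1$ if the $k$-th digit of $x$ is zero, and $-1$ otherwise. The finite products of distinct functions $\rho_k$ are the \emph{Walsh functions}; they form an orthonormal basis of $L^2$. The \emph{level} of a non-constant Walsh function is the largest $k$ such that $\rho_k$ appears in it.

We define complex functions $Z_0,Z_1,\ldots$ such that $Z_j$ depends only on the first $n_j$ digits, has mean one, and satisfies $|Z_j|^2\le\prod_{k\le j}(1+2^{10}\eps_k^2d_k)$. Let $Z_0=1$, and let $Z_j=Z_{j-1}$ if $j$ is not active. If $j$ is active, then $R_j=\re Z_{j-1}$ is a function on $\FF_2^{n_j-1}$ with mean one and $|R_j|\le\sqrt2$. Let $G_j$ and $\chi_{j,1},\ldots,\chi_{j,d_j}$ be given by Lemma~\ref{lm-scale}, and set
$$Z_j=Z_{j-1}\left(1+\ii\lambda_j\rho_{n_j}G_j\right).$$
The mean remains one since $\rho_{n_j}$ is independent of $Z_{j-1}G_j$. The bound on $|Z_j|$ holds since $\lambda_j^2G_j^2\le2^{10}\eps_j^2d_j$.

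The functions $\im Z_j$ are the partial sums of the series
$$F=\sum_{j\ \mathrm{active}}\lambda_j\rho_{n_j}R_jG_j.$$
The term with index $j$ is a combination of Walsh functions of level $n_j$, so the terms are orthogonal. The partial sums are bounded by $\sqrt2$. Hence the series converges in $L^2$, and we may take $F$ to be a Borel function on $[0,1]$ with mean zero and $|F|\le\sqrt2$. Define
$$U(x,y)=\frac12+\frac14F(x\oplus y),$$
where $\oplus$ is digitwise addition modulo two. This is a graphon with all degrees equal to $1/2$. Every non-constant Walsh function $\psi$ is an eigenfunction of $U$ with eigenvalue $\langle F,\psi\rangle/4$. This eigenvalue is zero unless $\psi$ has level $n_j$ for an active $j$, in which case its absolute value is at most $4\eps_j$ by (a).

To prove (i), let $T=U-U_{\DD_{\nu(\eps)}}$. This operator annihilates the constants and the Walsh functions of level at most $\nu(\eps)$, and it agrees with $U$ on the other Walsh functions. Since $n_j>\nu(\eps)$ implies $\eps_j<\eps$, its operator norm is at most $4\eps$. For all measurable sets $S$ and $S'$, we obtain
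$$|\langle1_S,T1_{S'}\rangle|\le4\eps\,\big\|1_S-|S|\big\|_2\,\big\|1_{S'}-|S'|\big\|_2\le\eps.$$

To prove (ii), let $j$ be the least index with $n_j\ge\nu(\eps)$. As $\eps\to0$, we have $j\to\infty$. Since $n_{j-1}<\nu(\eps)$, the index $j$ is active and $\eps_{j-1}>\eps$. In particular, $\eps_j\ge(1-o(1))\eps$. Let $V$ be a step function on a partition $\PP$ with at most $\delta^22^{n_j}/4$ parts, and put $\psi_s=\rho_{n_j}\chi_{j,s}$. By (c), the average of $\psi_s(x)\psi_s(y)$ over $s$ is at most $\eta_j$ unless $x$ and $y$ share their first $n_j-1$ digits. Therefore
\begin{align*}
\frac1{d_j}\sum_s\|(\psi_s)_\PP\|_2^2&=\sum_{P\in\PP}\frac1{|P|}\int_{P\times P}\frac1{d_j}\sum_s\psi_s(x)\psi_s(y)\dd x\dd y\\
&\le\sum_{P\in\PP}\left(\eta_j|P|+2^{1-n_j}\right)\le\eta_j+\frac{\delta^2}2.
\end{align*}
Once $\eta_j\le\delta^2/16$, some $\psi=\psi_s$ thus satisfies $\|\psi_\PP\|_1\le\|\psi_\PP\|_2\le3\delta/4$. The function
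$$f=\frac{\psi-\psi_\PP}{1+|\psi_\PP|}$$
takes values in $[-1,1]$, has mean zero on every part of $\PP$, and satisfies $\langle f,\psi\rangle=1-\|\psi_\PP\|_1$. Hence $\int f(x)V(x,y)\psi(y)\dd x\dd y=0$, and (b) gives
$$\cut{U-V}\ge\frac14\langle f,U\psi\rangle=\frac{\langle F,\psi\rangle}{16}\langle f,\psi\rangle\ge\eps_j\,\frac{1-\eta_j}{1+\eta_j}\left(1-\frac{3\delta}4\right).$$
The right side does not depend on $V$, and it exceeds $(1-\delta)\eps$ for small $\eps$.
\end{proof}

\section{Definition of the tape graphon}
\label{sec-def}

The tape graphon $W$ depends on an arbitrary graphon $U$, a real $\alpha\in(0,1)$ and positive reals $\tau_1,\tau_2,\ldots$. Besides a copy of $U$, it contains a blow-up $A_1,A_2,\ldots$ of an infinite path. The set $A_n$ stores eleven numbers
$$e_n,\ \ell_n,\ a_n,\ u_n,\ v_n,\ b_n,\ c_n,\ p_n,\ q_n,\ r_n,\ w_n\in[0,1],$$
and we call these eleven letters \emph{labels}. The first two mark the start and the direction of the path: $e_1=1$, $e_n=0$ for $n\ge2$, and $\ell_n=2^{-n}$.

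Let $\beta_1,\beta_2,\ldots$ be a sequence of bits that is either identically zero or not eventually constant. Its \emph{tape} is the sequence $f_n=\sum_{k\ge0}\beta_{n+k}2^{-k-1}$. We have $\beta_n=2f_n-f_{n+1}$ and $f_n\ne1/2$. Consequently,
\begin{equation}
\mbox{$f_{n+1}$ is the only $z\in[0,1]$ such that $(2f_n-z)(2f_n-z-1)=0$.}
\label{eq-tape}
\end{equation}

The labels $a$, $u$ and $v$ control the measures of the sets $A_n$. A non-zero tape exceeds $1/2$ infinitely often, but the product of two tapes can tend to zero arbitrarily fast if their long runs of zeros are interlaced. A similar interlacing underlies the singular pairs of Khintchine~\cite{Kh} in Diophantine approximation. Choose integers $1=k_0<k_1<\cdots$ with
$$2^{k_i-k_{i+1}}\le\tfrac12\min\{1,\tau_1,\ldots,\tau_{k_i}\}.$$
Let $(u_n)$ be the tape of the sequence with ones exactly at the positions $k_0,k_2,k_4,\ldots$, and let $(v_n)$ be the tape of the sequence with ones exactly at $k_1,k_3,k_5,\ldots$. Given $n$, let $i$ be the least index with $n\le k_i$. One of the two sequences vanishes at the positions $n,\ldots,k_{i+1}-1$, and so
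$$0<u_nv_n\le2^{k_i-k_{i+1}}\le\tfrac12\min\{1,\tau_n\}.$$
Define positive reals $a_n$ by $a_{n+1}=a_nu_nv_n$ and $\sum_na_n=1$. Then
\begin{equation}
\sum_{k>n}a_k\le2a_{n+1}\le\tau_n.
\label{eq-tail}
\end{equation}

The labels $b$, $p$, $q$ and $r$ enumerate a dense subset of the unit cube. Let $(b_n)$ be the tape of a sequence $(\beta_n)$ that contains every finite binary word as a block. Put
$$p_1=p_2=p_3=0,\qquad p_{n+3}=\frac{p_n+\beta_n}2,\qquad q_n=p_{n+1}\qquad\mbox{and}\qquad r_n=p_{n+2}.$$
Each $p_n$ is a multiple of $2^{-n}$ in $[0,1)$. For $n>3k$, the first $k$ digits of $r_n$, $q_n$ and $p_n$, interleaved, are $\beta_{n-1},\ldots,\beta_{n-3k}$. Hence the sequence $(p_n,q_n,r_n)$ visits every non-empty open subset of $[0,1]^3$ infinitely often.

The labels $c$ and $w$ describe $U$. The idea of storing the densities of $U$ in the digits of one real number comes from~\cite{CKM}. Consider the continuous function
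$$\Phi(p,q)=\int_0^p\!\!\int_0^qU(x,y)\dd y\dd x.$$
Let $\gamma_n=1$ if $r_n<\Phi(p_n,q_n)$, and $\gamma_n=0$ otherwise. If $\Phi$ is identically zero, then so is $(\gamma_n)$. Otherwise, the open sets $\{r<\Phi(p,q)\}$ and $\{r>\Phi(p,q)\}$ are both non-empty, and $(\gamma_n)$ is not eventually constant. Let $(c_n)$ be the tape of $(\gamma_n)$, and put
$$w_n=(2\gamma_n-1)\big(\Phi(p_n,q_n)-r_n\big)=|\Phi(p_n,q_n)-r_n|.$$

The vertex set of $W$ is divided into fourteen intervals, called its \emph{parts}. The first is $X=[0,\alpha)$. The others are $A$, $Q$ and one part $R_f$ for each label $f$, and each has measure $\mu=(1-\alpha)/13$. The part $A$ is further divided into intervals $A_1,A_2,\ldots$ with $|A_n|=\mu a_n$. Table~\ref{tab-def} defines $W$ on the pairs that avoid $Q$.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|l|}
\hline
Location of $(x,y)$ & $W(x,y)=W(y,x)$\\
\hline
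$X\times X$ & $U(x/\alpha,y/\alpha)$\\
$X\times A_n$ & $1$ if $x/\alpha<p_n$, and $0$ otherwise\\
$A_m\times A_n$ & $1$ if $|m-n|=1$, and $0$ otherwise\\
$A_n\times R_f$ & $f_n$\\
$X\times R_f$ or $R_f\times R_{f'}$ & $0$\\
\hline
\end{tabular}
\end{center}
\caption{The tape graphon away from the part $Q$.}
\label{tab-def}
\end{table}

The part $Q$ makes the parts recognizable from degrees. As in~\cite{KLNS}, we allow several degrees to occur in $X$, so that $Q$ can be small. Choose a real $\theta_Y$ for each part $Y$ such that these reals are distinct modulo one and $\theta_X=\alpha/(2\mu)+1-a_1$. For $x\in Y$ and $y\in Q$, set
\begin{equation}
W(x,y)=W(y,x)=\left\{\theta_Y-\frac1\mu\int_{[0,1)\setminus Q}W(x,z)\dd z\right\},
\label{eq-Q}
\end{equation}
where the braces denote the fractional part. We apply this first for $Y\ne Q$ and then for $Y=Q$; in the latter case the value does not depend on $x$. The degree of every vertex of $Y$ now lies in
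$$D_Y=[0,1]\cap\mu(\theta_Y+\ZZ).$$
The sets $D_Y$ are finite and pairwise disjoint.

Suppose that all degrees of $U$ equal $1/2$. Since $p_1=0$, the number inside the braces in (\ref{eq-Q}) lies in $[0,1-a_1]$ for every $x\in X$. So, in this case, all vertices of $X$ have the same degree $\mu\theta_X$.

The following theorem is proved in Section~\ref{sec-forcing}.

\begin{theorem}
\label{thm-forcing}
The tape graphon is finitely forcible for every choice of $U$, $\alpha$ and $(\tau_n)$.
\end{theorem}

In the rest of this section, we analyze the regular partitions of the tape graphon and derive Theorems~\ref{thm-main} and~\ref{thm-universal}.

\begin{lemma}
\label{lm-upper}
Let $n\ge1$, and let $\PP$ be a refinement of $\DD_n$ with $k$ parts such that $x\mapsto\deg_W(\alpha x)$ is constant on each of them. There is a partition $\PP^+$ with $k+n+13$ parts such that
$$\cut{W-W_{\PP^+}}\le\alpha^2\cut{U-U_\PP}+2\|\deg_U-(\deg_U)_\PP\|_1+\tau_n.$$
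\end{lemma}

\begin{proof}
Let $\PP^+$ consist of the sets $\alpha P$ for $P\in\PP$, the sets $A_1,\ldots,A_n$ and $B=\bigcup_{m>n}A_m$, the part $Q$ and the eleven parts $R_f$. Since $p_1,\ldots,p_n$ are multiples of $2^{-n}$, the function $W-W_{\PP^+}$ vanishes except on $X\times X$, on $X\times Q$ and $Q\times X$, and on the pairs with a vertex in $B$. On $X\times X$, its cut norm is $\alpha^2\cut{U-U_\PP}$. The pairs with a vertex in $B$ have measure at most $2\mu\tau_n$ by (\ref{eq-tail}). For $x\in[0,1)$ and $y\in Q$, we have
$$\mu W(\alpha x,y)=\deg_W(\alpha x)-\alpha\deg_U(x)-\mu\sum_{m:\,x<p_m}a_m.$$
The first term and the contribution of the indices $m\le n$ are constant on each part of $\PP$, and the indices $m>n$ contribute between $0$ and $\tau_n$ to the sum. So the $L^1$-norm of $W-W_{\PP^+}$ on $X\times Q$ is at most $\|\deg_U-(\deg_U)_\PP\|_1+\mu\tau_n$. The lemma follows since $4\mu\le1$.
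\end{proof}

Observe that if $\nu:(0,1]\to\{0,1,2,\ldots\}$ is non-increasing and unbounded, then the numbers
$$\zeta_n(\nu)=\inf\big(\{1\}\cup\{s:\nu(s)\le n\}\big)$$
are positive and $\zeta_{\nu(s)}(\nu)\le s$ for every $s$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $s\in(0,1]$, let $\nu(s)=\max\{0,\lfloor\log K((s+s^2)/4)\rfloor-1\}$. Since $\nu(s)\le\log K(s/4)$, Theorem~\ref{thm-cayley} applies and gives a graphon $U$. Let $W$ be the tape graphon for $U$, $\alpha=1/2$ and $\tau_n=\zeta_n(\nu)^2/4$. It is finitely forcible by Theorem~\ref{thm-forcing}.

Let $\eps$ be small, define $s>0$ by $s+s^2=4\eps$, and put $n=\nu(s)$. Then $K(\eps)/4<2^n\le K(\eps)/2$. All degrees of $U$ equal $1/2$, so Lemma~\ref{lm-upper} applies to $\PP=\DD_n$. By Theorem~\ref{thm-cayley}(i), it gives a partition with error at most $s/4+s^2/4=\eps$. Hence
$$K_W(\eps)\le2^n+n+13\le2^{n+1}\le K(\eps).$$

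Now let $\QQ$ be a $(1-\delta)\eps$-regular partition of $W$. The step function $V(x,y)=W_\QQ(x/2,y/2)$ has no more parts than $\QQ$. If $s\le\delta/10$, then
$$\cut{U-V}\le4(1-\delta)\eps=(1-\delta)(1+s)s\le(1-0.9\delta)s.$$
By Theorem~\ref{thm-cayley}(ii), if $\eps$ is small enough, then $\QQ$ has more than $(0.9\delta)^22^n/4\ge\delta^2K(\eps)/20$ parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-universal}]
Let $\nu(\eps)=\lfloor\frac12\log g(\eps)\rfloor$, and let $W$ be the tape graphon for $U$, $\alpha$ and $\tau_n=\zeta_n(\nu)/11$. It is finitely forcible by Theorem~\ref{thm-forcing}. Given a small $\eps$, put $n=\nu(\eps)$. Let $\PP$ be the common refinement of a smallest $(\eps/11)$-regular partition of $U$, of $\DD_n$, and of the level sets of $x\mapsto\deg_W(\alpha x)$. There are at most $1+1/\mu$ such level sets. By (\ref{eq-step}), $\cut{U-U_\PP}\le2\eps/11$. Considering the sets where $\deg_U-(\deg_U)_\PP$ is positive and where it is negative, we see that its $L^1$-norm is at most $2\cut{U-U_\PP}$. So the partition given by Lemma~\ref{lm-upper} has error at most $10\eps/11+\tau_n\le\eps$. It has at most $(1+1/\mu)2^nK_U(\eps/11)+n+13$ parts, which is at most $g(\eps)K_U(\eps/11)$ for small $\eps$.
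\end{proof}

\section{Constraints}
\label{sec-constraints}

We use a version of the decorated constraints developed in~\cite{GKV,GKK}; see also~\cite{LS11}. Since a part may contain vertices of several degrees, we include the short justification.

Fix a tape graphon $W$. A graphon $W'$ is \emph{partitioned} if, for every part $Y$ of $W$, the set $Y'$ of the vertices of $W'$ with degree in $D_Y$ has measure $|Y|$. The sets $Y'$ are then the parts of $W'$, and they cover almost all of its vertices.

Fix $m\ge0$ variables $x_1,\ldots,x_m$, the \emph{roots}, each ranging over a specified part. Consider a simple graph whose vertex set contains the roots as an independent set, and in which every other vertex is assigned a part. The corresponding \emph{term} is the function of the roots obtained by taking the product of $W'$ over the edges and integrating each non-root vertex over its part. An \emph{expression} is a real polynomial in terms. A \emph{constraint} is an equation
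$$E=0\qquad\mbox{or}\qquad W'(x_1,x_2)\,E=0,$$
where $E$ is an expression. A partitioned graphon $W'$ \emph{satisfies} the constraint if the equation holds for almost every choice of the roots.

\begin{lemma}
\label{lm-constraints}
For every finite set of constraints satisfied by $W$, there is a finite family $\mathcal H$ of graphs with the following property. Every graphon $W'$ with $t(H,W')=t(H,W)$ for all $H\in\mathcal H$ is partitioned and satisfies these constraints.
\end{lemma}

\begin{proof}
Let $D$ be the union of the sets $D_Y$, and let $\pi_Y$ be a polynomial equal to one on $D_Y$ and to zero on $D\setminus D_Y$. The integrals
$$\int\prod_{d\in D}(\deg_{W'}(x)-d)^2\dd x\qquad\mbox{and}\qquad\int\pi_Y(\deg_{W'}(x))\dd x$$
are linear combinations of densities of stars. If they have the same values as for $W$, namely $0$ and $|Y|$, then $W'$ is partitioned and $\pi_Y(\deg_{W'}(x))$ is almost everywhere the indicator of $Y'$.

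A constraint is satisfied if and only if the integral of $E^2$, respectively of $W'(x_1,x_2)E^2$, over the roots is zero. A product of terms is a term, as is seen by gluing the graphs along the roots. No parallel edges arise, even when the edge $x_1x_2$ is added. We can replace the restriction of a vertex $x$ to $Y'$ with the factor $\pi_Y(\deg_{W'}(x))$, and expanding this factor only attaches pendant edges. The integral is therefore a fixed linear combination of densities of simple graphs. Let $\mathcal H$ consist of all these graphs and the stars used above.
\end{proof}

\section{Finite forcibility of the tape graphon}
\label{sec-forcing}

We now prove Theorem~\ref{thm-forcing}. We present finitely many constraints (C1)--(C8), all satisfied by the tape graphon $W$. Let $W'$ be a partitioned graphon that satisfies them. By Lemma~\ref{lm-constraints}, it suffices to find a measure preserving map $\varphi$ such that $W'(x,y)=W(\varphi(x),\varphi(y))$ almost everywhere. Throughout this section, equalities of functions and inclusions of sets are meant up to null sets.

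\subsection{Labels}

For every two parts $Y$ and $Z$, we impose the constraint without roots
\begin{equation}
\int_{Y'\times Z'}W'=\int_{Y\times Z}W.\tag{C1}
\end{equation}
In particular, $W'$ vanishes on $X'\times R'_f$ and on $R'_f\times R'_{f'}$ for all labels $f$ and $f'$.

Let $Y$ be $Q$ or one of the parts $R_f$. The function $W(y,\cdot)$ is the same for all $y\in Y$; let $\kappa_Y$ be the integral of its square. For roots $x,y\in Y'$, we impose
\begin{equation}
\int_{[0,1)}W'(x,z)W'(y,z)\dd z=\kappa_Y.\tag{C2}
\end{equation}
Put $g_Y(z)=\avg_{y\in Y'}W'(y,z)$ and $T(y,z)=W'(y,z)-g_Y(z)$. Averaging (C2) over one or both roots, we find that $\int T(x,z)T(y,z)\dd z=0$ for $x,y\in Y'$. Integration over $x,y\in S$ gives $\int\left(\int_ST(y,z)\dd y\right)^2\dd z=0$ for every measurable $S\subseteq Y'$. Hence $T=0$, that is,
\begin{equation}
W'(y,z)=g_Y(z)\qquad\mbox{for $y\in Y'$ and $z\in[0,1)$.}
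\label{eq-twin}
\end{equation}
For a label $f$ and $x\in A'$, we write $f(x)$ for $g_{R_f}(x)$. This is an expression with values in $[0,1]$. In the graphon $W$, it equals $f_n$ on $A_n$.

\subsection{The path}

Let $A'_n$ be the set of vertices $x\in A'$ such that $f(x)=f_n$ for every label $f$ other than $w$. These sets are disjoint because of the label $\ell$. The constraints
\begin{equation}
\avg_{y\in A'}e(y)=a_1\qquad\mbox{and}\qquad e(x)\big(f(x)-f_1\big)=0,\tag{C3}
\end{equation}
where $x\in A'$ is a root and $f$ is any label, imply that $|A'_1|\ge\mu a_1$.

For roots $x,y\in A'$, let $\Delta(x,y)=2\ell(x)-\ell(y)$. In the graphon $W$, if $x\in A_n$, then $W(x,y)\Delta(x,y)$ equals $\frac32\ell_n$ for $y\in A_{n+1}$ and zero for all other $y\in A$. So $W$ satisfies
\begin{equation}
W'(x,y)\,\Delta(x,y)\,E(x,y)=0\tag{C4}
\end{equation}
for each of the following expressions $E$:
\begin{gather*}
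e(y),\qquad2\ell(y)-\ell(x),\qquad a(y)-a(x)u(x)v(x),\\
\big(2f(x)-f(y)\big)\big(2f(x)-f(y)-1\big)\quad\mbox{for $f\in\{u,v,b,c\}$,}\\
p(y)-q(x),\qquad q(y)-r(x),\qquad2r(y)-p(x)-2b(x)+b(y).
\end{gather*}
For the same reason, $W$ satisfies the following constraint with a root $x\in A'$:
\begin{equation}
\avg_{y\in A'}W'(x,y)\Delta(x,y)=\tfrac32\,\ell(x)a(x)u(x)v(x).\tag{C5}
\end{equation}

Suppose that $|A'_n|>0$. By (C4) and (\ref{eq-tape}), almost every pair $(x,y)\in A'_n\times A'$ with $W'(x,y)\Delta(x,y)\ne0$ has $y\in A'_{n+1}$, and so $\Delta(x,y)=\frac32\ell_n$. Thus (C5) says that
\begin{equation}
\int_{A'_{n+1}}W'(x,y)\dd y=\mu a_{n+1}\qquad\mbox{for $x\in A'_n$.}
\label{eq-next}
\end{equation}
By induction, $|A'_n|\ge\mu a_n$ for every $n$. These lower bounds sum to $\mu=|A'|$. Therefore $|A'_n|=\mu a_n$ for every $n$, and the sets $A'_n$ cover $A'$.

Now (\ref{eq-next}) gives $W'=1$ on $A'_n\times A'_{n+1}$. If $|m-n|\ne1$, then $\Delta\ne0$ on $A'_n\times A'_m$ and $m\ne n+1$, and so $W'=0$ there. Finally, (\ref{eq-twin}) gives $W'=f_n$ on $A'_n\times R'_f$ for every label $f\ne w$.

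\subsection{Coordinates}

For roots $x,y\in A'$, let $J(x,y)=\avg_{z\in X'}W'(x,z)W'(y,z)$. In the graphon $W$, this equals $\min\{p(x),p(y)\}$. We impose
\begin{equation}
\avg_{z\in X'}W'(x,z)=p(x)\qquad\mbox{and}\qquad\big(J(x,y)-p(x)\big)\big(J(x,y)-p(y)\big)=0.\tag{C6}
\end{equation}
In particular, $J=p_n$ on $A'_n\times A'_n$. So both the function $z\mapsto\avg_{x\in A'_n}W'(x,z)$ and its square have average $p_n$ over $X'$. As its values lie in $[0,1]$, this function is the indicator of a set $S_n\subseteq X'$ of measure $\alpha p_n$. Consequently, $W'=1$ on $A'_n\times S_n$ and $W'=0$ on $A'_n\times(X'\setminus S_n)$.

The second constraint in (C6) now yields $|S_m\cap S_n|\in\{|S_m|,|S_n|\}$. Hence $S_m\subseteq S_n$ whenever $p_m\le p_n$. Define the \emph{coordinate} of $z\in X'$ to be
$$\xi(z)=\inf\big(\{1\}\cup\{p_n:z\in S_n\}\big).$$
For $s\in[0,1]$, the set $\{\xi<s\}$ is the union of the nested sets $S_n$ with $p_n<s$. Since the numbers $p_n$ are dense in $[0,1]$, its measure is $\alpha s$. It follows that $\alpha\xi$ is a measure preserving map from $X'$ to $X$, and that $S_n=\{\xi<p_n\}$ for every $n$.

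\subsection{The embedded graphon}

Consider the continuous function
$$\Phi'(p,q)=\frac1{\alpha^2}\int_{\{\xi<p\}\times\{\xi<q\}}W'.$$
For roots $x,y\in A'$, let
$$M(x,y)=\avg_{z,z'\in X'}W'(x,z)W'(z,z')W'(z',y).$$
This expression equals $\Phi'(p_n,q_n)$ on $A'_n\times A'_{n+1}$. In the graphon $W$, it equals $\Phi(p_n,q_n)$ on $A_n\times A_{n+1}$. Since $2\gamma_n-1=4c_n-2c_{n+1}-1$, the graphon $W$ satisfies
\begin{equation}
W'(x,y)\,\Delta(x,y)\Big(\big(4c(x)-2c(y)-1\big)\big(M(x,y)-r(x)\big)-w(x)\Big)=0.\tag{C7}
\end{equation}
Applying (C7) on $A'_n\times A'_{n+1}$, we obtain
\begin{equation}
(2\gamma_n-1)\big(\Phi'(p_n,q_n)-r_n\big)=w(x)\ge0\qquad\mbox{for $x\in A'_n$.}
\label{eq-sign}
\end{equation}
Suppose that $\Phi'\ne\Phi$. The triples $(p,q,r)$ with $r$ strictly between $\Phi(p,q)$ and $\Phi'(p,q)$ form a non-empty open subset of $[0,1]^3$, which contains some $(p_n,q_n,r_n)$. For this $n$, the left side of (\ref{eq-sign}) is negative by the definition of $\gamma_n$, a contradiction. Hence $\Phi'=\Phi$. By (\ref{eq-sign}) and (\ref{eq-twin}), we also get $W'=w_n$ on $A'_n\times R'_w$.

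It remains to exclude structure in $X'\times X'$ that the coordinates do not detect. As in~\cite{CKM,KLNS}, we use the density of four-cycles; the argument is a variant of one in~\cite{KLNS}, see also~\cite{DGHRR}. We impose
\begin{equation}
\avg_{z_1,\ldots,z_4\in X'}W'(z_1,z_2)W'(z_2,z_3)W'(z_3,z_4)W'(z_4,z_1)=t(C_4,U).\tag{C8}
\end{equation}
Equip $X'$ with its normalized measure. Let $T$ and $T_0$ be the operators on $L^2(X')$ with kernels $W'(z,z')$ and $U(\xi(z),\xi(z'))$, respectively, and let $\Pi$ be the orthogonal projection onto the functions of $\xi$. The indicators of the sets $\{\xi<s\}$ span a dense subspace of the range of $\Pi$. So $\Phi'=\Phi$ implies that $T_0=\Pi T\Pi$.

Choose an orthonormal basis $(h_i)$ of eigenfunctions of $T_0$, each lying in the range or in the kernel of $\Pi$. Then $T_0h_i$ is $\Pi Th_i$ or zero. In both cases $\|Th_i\|\ge\|T_0h_i\|$, with equality only if $Th_i=T_0h_i$. We have
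$$\tr T^4=\sum_i\|T^2h_i\|^2\ge\sum_i\langle T^2h_i,h_i\rangle^2=\sum_i\|Th_i\|^4\ge\sum_i\|T_0h_i\|^4=\tr T_0^4.$$
By (C8), equality holds throughout, and so $T=T_0$. This means that $W'(z,z')=U(\xi(z),\xi(z'))$ on $X'\times X'$.

\subsection{Degree rounding}

Let $\varphi=\alpha\xi$ on $X'$, and let $\varphi$ map each of the sets $A'_n$, $R'_f$ and $Q'$ to $A_n$, $R_f$ and $Q$, respectively, in any measure preserving way. We have shown that $W'(x,y)=W(\varphi(x),\varphi(y))$ if neither $x$ nor $y$ lies in $Q'$.

Let $Y\ne Q$ be a part, and let $x\in Y'$ and $y\in Q'$. By (\ref{eq-twin}),
$$\mu\big(W'(x,y)-W(\varphi(x),\varphi(y))\big)=\deg_{W'}(x)-\deg_W(\varphi(x)).$$
Both degrees lie in $D_Y$, so $W'(x,y)-W(\varphi(x),\varphi(y))$ is an integer. It is non-negative because the fractional part in (\ref{eq-Q}) is less than one. By (C1), it is zero. Finally, (\ref{eq-twin}) and the symmetry of $W'$ imply that $W'$ is constant on $Q'\times Q'$, and (C1) determines the constant. Hence $W'(x,y)=W(\varphi(x),\varphi(y))$ almost everywhere. This proves Theorem~\ref{thm-forcing}, and with it Theorems~\ref{thm-main} and~\ref{thm-universal}.

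\section*{Concluding remark}

Some constant factor must be lost in Theorem~\ref{thm-main}, because $K_W$ cannot make a large jump all at once.

\begin{proposition}
\label{prop-jump}
Let $L=10^4$. Every graphon $W$ and every $\eps\in(0,1]$ satisfy
$$K_W(\eps/2)\le(1-1/L)K_W(\eps/L)+K_W(\eps)+1.$$
\end{proposition}

\begin{proof}
Let $\PP$ be an $\eps$-regular partition with $k=K_W(\eps)$ parts, let $\QQ$ be an $(\eps/L)$-regular partition with $m=K_W(\eps/L)$ parts, and put $T=W-W_\PP$. Divide $[0,1)$ into possibly empty sets $S_1,\ldots,S_L$, each a union of at least $\lfloor m/L\rfloor$ parts of $\QQ$.

Grothendieck's inequality holds with constant two (see~\cite{AN}). So all measurable maps $f$ and $g$ from $[0,1)$ to the unit ball of $\RR^L$ with finitely many values satisfy
$$\int T(x,y)\langle f(x),g(y)\rangle\dd x\dd y\le8\cut T.$$
Apply this to $f=(\pm1_{B_i})_{i}$ and $g=L^{-1/2}(1_{C_i})_{i}$ for arbitrary signs and sets $B_i\subseteq S_i$ and $C_i\subseteq[0,1)$. It follows that, for some $S=S_i$, the restriction of $T$ to $S\times[0,1)$ has cut norm at most $8\eps/\sqrt L$.

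Consider the partition formed by the parts of $\QQ$ in the complement $\overline S$ of $S$ and by the sets $P\cap S$ with $P\in\PP$. It has at most $(1-1/L)m+k+1$ parts. Let a star denote averaging over $\QQ$ in the second variable. Define a symmetric step function $V$ on this partition to be $W_\QQ$ on $\overline S\times\overline S$, $W_\PP$ on $S\times S$, and $(W_\PP)^*$ on $S\times\overline S$. On the last set, $W-V=(W-W_\QQ)-(W-W_\QQ)^*+T^*$. Hence $\cut{W-V}\le5\eps/L+24\eps/\sqrt L\le\eps/4$, and (\ref{eq-step}) completes the proof.
\end{proof}

Let $K(\eps)=i!$ for $10^{-5(i+1)}<\eps\le10^{-5i}$. This function satisfies (\ref{eq-test}). Proposition~\ref{prop-jump} with $\eps=1.5\cdot10^{-5i}$ shows that no graphon has $K_W=(1+o(1))K$, and that the factor $\delta^2/20$ in Theorem~\ref{thm-main} cannot be replaced with $1-o(1)$. We do not know whether $K_W=\Theta(K)$, with no change of $\eps$ at all, can be achieved for every non-increasing function $K$ satisfying (\ref{eq-test}).

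\begin{thebibliography}{99}

\bibitem{AN}
N.~Alon and A.~Naor:
{\em Approximating the cut-norm via Grothendieck's inequality\/},
SIAM J. Comput. {\bf 35} (2006), 787--803.

\bibitem{AR}
N.~Alon and Y.~Roichman:
{\em Random Cayley graphs and expanders\/},
Random Structures Algorithms {\bf 5} (1994), 271--284.

\bibitem{CGW}
F.R.K.~Chung, R.L.~Graham and R.M.~Wilson:
{\em Quasi-random graphs\/},
Combinatorica {\bf 9} (1989), 345--362.

\bibitem{CF}
D.~Conlon and J.~Fox:
{\em Bounds for graph regularity and removal lemmas\/},
Geom. Funct. Anal. {\bf 22} (2012), 1191--1256.

\bibitem{CKKN}
J.W.~Cooper, T.~Kaiser, D.~Kr\'al' and J.A.~Noel:
{\em Weak regularity and finitely forcible graph limits\/},
Trans. Amer. Math. Soc. {\bf 370} (2018), 3833--3864.

\bibitem{CKM}
J.W.~Cooper, D.~Kr\'al' and T.L.~Martins:
{\em Finitely forcible graph limits are universal\/},
Adv. Math. {\bf 340} (2018), 819--854.

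\bibitem{DGHRR}
M.~Dole\v{z}al, J.~Greb\'{\i}k, J.~Hladk\'y, I.~Rocha and V.~Rozho\v{n}:
{\em Cut distance identifying graphon parameters over weak* limits\/},
available as arXiv:1809.03797.

\bibitem{FK}
A.~Frieze and R.~Kannan:
{\em Quick approximation to matrices and applications\/},
Combinatorica {\bf 19} (1999), 175--220.

\bibitem{GKK}
R.~Glebov, T.~Klimo\v{s}ov\'a and D.~Kr\'al':
{\em Infinite-dimensional finitely forcible graphon\/},
Proc. Lond. Math. Soc. {\bf 118} (2019), 826--856.

\bibitem{GKV}
R.~Glebov, D.~Kr\'al' and J.~Volec:
{\em Compactness and finite forcibility of graphons\/},
J. Eur. Math. Soc. {\bf 21} (2019), 3199--3223.

\bibitem{Kh}
A.~Khintchine:
{\em \"Uber eine Klasse linearer diophantischer Approximationen\/},
Rend. Circ. Mat. Palermo {\bf 50} (1926), 170--195.

\bibitem{KLNS}
D.~Kr\'al', L.M.~Lov\'asz, J.A.~Noel and J.~Sosnovec:
{\em Finitely forcible graphons with an almost arbitrary structure\/},
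Discrete Anal. (2020), Paper No.~9.

\bibitem{Lbook}
L.~Lov\'asz:
Large networks and graph limits,
AMS, Providence, RI, 2012.

\bibitem{LSos}
L.~Lov\'asz and V.T.~S\'os:
{\em Generalized quasirandom graphs\/},
J. Combin. Theory Ser.~B {\bf 98} (2008), 146--163.

\bibitem{LS11}
L.~Lov\'asz and B.~Szegedy:
{\em Finitely forcible graphons\/},
J. Combin. Theory Ser.~B {\bf 101} (2011), 269--301.

\bibitem{LS06}
L.~Lov\'asz and B.~Szegedy:
{\em Limits of dense graph sequences\/},
J. Combin. Theory Ser.~B {\bf 96} (2006), 933--957.

\bibitem{SZ}
R.~Salem and A.~Zygmund:
{\em On a theorem of Banach\/},
Proc. Nat. Acad. Sci. U.S.A. {\bf 33} (1947), 293--295.

\bibitem{Zhang}
J.~Zhang:
{\em Real-analytic finitely forcible kernels\/},
available as arXiv:2608.22778.

\end{thebibliography}
\end{document}
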